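\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\F{{\mathbb F}}
\def\PP{{\mathcal P}}
\def\Tr{\operatorname{Tr}}
\def\id{\operatorname{id}}

\title[Superadditivity with a single output qubit]{Random contractions and superadditivity\\ with a single output qubit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Entangled inputs cannot improve classical communication over a quantum channel whose output is classical, and it was recently proved that they cannot do so when the output is a qubit. We show that they can when the output is one qubit together with a classical register. Two uses of our channel carry asymptotically three times the Holevo information of one use, and the minimum output entropy is not additive. With $q$ output qubits the factor is $2^q+1$, and we prove a general inequality showing that this is optimal for the output purity of very noisy channels. The channel is a one-time pad whose key leaks through measurements built from random subspaces. The proofs are based on uniform estimates for the extremal eigenvalues of random contractions.
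\end{abstract}

\maketitle

\section{Introduction}

\subsection{How quantum must the output be?}

Let $\Phi$ be a finite-dimensional quantum channel, and let $H$ be the von Neumann entropy. The minimum output entropy and the Holevo information of $\Phi$ are
\begin{align*}
H_{\min}(\Phi)&=\min_\rho H(\Phi(\rho)),\\
\chi(\Phi)&=\max_{\{p_i,\rho_i\}}\Big[H\Big(\sum_ip_i\Phi(\rho_i)\Big)-\sum_ip_iH(\Phi(\rho_i))\Big].
\end{align*}
The classical capacity is $\lim_k\chi(\Phi^{\otimes k})/k$ \cite{Hol,SW}. It exceeds $\chi(\Phi)$ exactly when entanglement between channel inputs is useful. Hastings \cite{Has} proved that $H_{\min}$ is not additive, and so, by \cite{Sho04}, neither is $\chi$.

A central question since then has been how small a counterexample can be. Belinschi, Collins and Nechita \cite{BCN16} reached output dimension $183$, and \cite{LLNW} reached $182$. The smallest examples known to us are those of Fang \cite{Fan} and of Cheng, Lovitz and Wu \cite{CLW}. Their output is a five-level quantum system together with a classical flag taking six values. When the output is allowed to grow, the gain can be arbitrarily large \cite{Wan}.

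There are two main results in the other direction. A channel with classical output is entanglement breaking, and is therefore additive with every other channel by Shor's theorem \cite{Sho02}. The same conclusion holds for every channel whose output is a qubit, by recent theorems of Goel \cite{Goe} and of Adesso and Fang \cite{AF}. Zhen and Wang \cite{ZW} extended this to channels with qubit input, and to channels which send all pure states to states of rank at most two.

Say that a channel has \emph{quantum output dimension} $r$ if its output consists of an $r$-level system and a finite classical register. Thus $r$ measures the quantum memory which the receiver needs for each use of the channel. By the above, additivity holds for $r=1$, can fail for $r=5$, and holds for $r=2$ if the classical register is absent. We determine the threshold.

\begin{thm}\label{thmIntro}
For every $\epsilon>0$ there is a channel $\Phi$, whose output is one qubit and a classical register, for which
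\[
\chi(\Phi\otimes\Phi)\ge(3-\epsilon)\chi(\Phi)>0
\qquad\text{and}\qquad
H_{\min}(\Phi\otimes\Phi)<2H_{\min}(\Phi).
\]
\end{thm}

The least quantum output dimension of a counterexample is therefore two. The same is true of the least number $r$ such that some counterexample has Kraus operators of rank at most $r$, since rank one means entanglement breaking. Moreover, a single qubit is enough for entangled inputs to raise the communication rate by almost fifty percent. The full result is theorem \ref{thmMain}, which gives exact asymptotics for any number of qubits and for all R\'enyi entropies of finite positive order.

\subsection{Motivations from random contractions}

Let $p$ be the projection onto a random subspace of $\C^m\otimes\C^n$ of relative dimension $t$. Collins and Metcalfe \cite{CM} studied the extremal eigenvalues of the contractions $p(A\otimes1_n)p$, with the aim of estimating the size of the counterexamples of \cite{BCN12,BCN16}. When $A$ is a rank one projection and $t<1-\frac1m$, the largest eigenvalue converges, as $n\to\infty$, to
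\begin{equation}\label{eqEdge}
\Big(\sqrt{t(1-\tfrac1m)}+\sqrt{\tfrac1m(1-t)}\Big)^2 .
\end{equation}

We use the real version of this model in the regime $\frac1m\ll t\ll1$, where (\ref{eqEdge}) is equivalent to $t$. From the subspace we build a measurement whose outcome is a string of $m$ signs. The total squared bias which an input can give to these signs is governed by (\ref{eqEdge}), and so it is at most about $t$. An entangled input to two copies of the measurement produces a total squared correlation of at least $t$. In other words, two outcomes can be correlated as strongly as one outcome can be biased.

Our channel encrypts a data qubit with a random Pauli matrix, and masks the key with the outcomes of three such measurements. To leading order, one use then behaves like a very noisy depolarizing channel. Two uses behave like the same channel, at the same noise level, with entanglement assistance. Bennett, Shor, Smolin and Thapliyal \cite{BSST} found that assistance multiplies the capacity of a very noisy $r$-level depolarizing channel by $r+1$. For $r=2$ this factor is $3$, which more than pays for the second use.

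Several ingredients have precedents. Encrypting a data register with the outcome of a measurement on a control register is the principle of the retrocorrectable channels of \cite{BDSS}; see also \cite{SS}. The use of a maximally entangled input comes from \cite{HW,Has}, and the control of entropy by a Hilbert--Schmidt norm appears in \cite{ASW}. Part (2) of lemma \ref{lemNorm} is a random matrix inequality of Haagerup type. Such inequalities were applied to additivity problems in \cite{Col,CY}.

\subsection{Structure and scope}

Section \ref{secPre} defines the channel and states the results. Section \ref{secNorm} contains the random matrix estimates, and is the only place where the randomness of the subspaces is used. Section \ref{secOut} analyses the outputs and proves the main theorems. Section \ref{secApp} shows that additivity with a partner channel can fail even if the output qubit is almost completely dephased.

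The input space and the classical register of our channel are large, so we do not lower the record for the total output dimension. The construction is random, and $\chi(\Phi)$ is small. The distribution of the classical register depends weakly on the input, and we do not know whether this can be avoided with one qubit.

All logarithms are natural. The letter $C$ and the notation $O(\cdot)$ stand for constants which depend only on the number of qubits $q$ and, where it appears, on the R\'enyi order.

\section{Mathematical preliminaries}\label{secPre}

\subsection{Outputs with a classical register}

Let $\Omega$ be a finite set. We regard elements of $M_r\otimes\C^\Omega$ as functions $f:\Omega\to M_r$, and write
\[
\tau(f):=\E_c\,\tfrac1r\Tr f(c),\qquad \|f\|_k:=\tau(|f|^k)^{1/k},
\]
where $c$ is uniform in $\Omega$. The operator norm is $\|\cdot\|$, and the Euclidean norm of a vector is $|\cdot|$.

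A channel $\Phi$ with quantum output dimension $r$ is a completely positive trace preserving map from a matrix algebra to some $M_r\otimes\C^\Omega$. We call $f:=r|\Omega|\,\Phi(\rho)$ the \emph{output density} of the state $\rho$. It satisfies $f\ge0$ and $\tau(f)=1$. For $0<p<\infty$, define
\[
\Delta_p(f):=\frac{\log\tau(f^p)}{p-1}\quad(p\ne1),\qquad \Delta_1(f):=\tau(f\log f).
\]
This is $\log(r|\Omega|)$ minus the R\'enyi entropy of order $p$ of $\Phi(\rho)$. Finally, maximising over all output densities, put
\[
\Delta_p(\Phi):=\max_f\Delta_p(f),\qquad h(\Phi):=\max_f\|f-1\|_2^2 .
\]
Additivity of the minimum output R\'enyi entropy is equivalent to additivity of $\Delta_p$. Also,
\begin{equation}\label{eqChiDelta}
\chi(\Phi)\le\Delta_1(\Phi)\qquad\text{and}\qquad\Delta_2(\Phi)=\log(1+h(\Phi)).
\end{equation}

\subsection{The random channel}\label{secChannel}

Fix $q\ge1$, and let $r:=2^q$. Let $\sigma_\alpha$, $\alpha\in\F_2^{2q}$, be the selfadjoint Pauli matrices on $\C^r$, with $\sigma_0=1$. They are an orthonormal basis of $M_r$ for the normalised trace, and
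\[
\sigma_\kappa\sigma_\alpha\sigma_\kappa=\varepsilon(\kappa,\alpha)\,\sigma_\alpha,
\]
where $\varepsilon$ is a nondegenerate bicharacter with values $\pm1$. Put $\PP:=\F_2^{2q}\setminus\{0\}$ and $J:=|\PP|=r^2-1$. For a large integer $s$, define
\[
m:=s^2,\qquad N:=m^{2J},\qquad n:=N/s .
\]

For $\alpha\in\PP$ and $1\le a\le m$, let $g_{\alpha,a}$ be independent real $n\times N$ matrices with independent $\mathcal N(0,1/N)$ entries. Define, almost surely,
\[
R_\alpha:=\Big(\sum_ag_{\alpha,a}^*g_{\alpha,a}\Big)^{-1/2},\qquad v_{\alpha,a}:=g_{\alpha,a}R_\alpha .
\]
Then $\sum_av_{\alpha,a}^*v_{\alpha,a}=1_N$. For each $\alpha$, the $v_{\alpha,a}$ are the blocks of an isometry onto a uniformly random subspace of $\R^m\otimes\R^n$, of relative dimension $t=N/(mn)=1/s$.

Let $E_\alpha:=\C^n\oplus\C^N$, and let $P_\alpha$ be the projection onto the first summand. We view $v_{\alpha,a}$ as an operator on $E_\alpha$ which maps the second summand to the first and vanishes on the first. Define
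\[
S_{\alpha,a}:=v_{\alpha,a}+v_{\alpha,a}^*,\qquad Q_{\alpha,ab}:=v_{\alpha,a}^*v_{\alpha,b}\quad(a\ne b).
\]
For $y\in\R^m$, write $v_\alpha(y):=\sum_ay_av_{\alpha,a}$, $S_\alpha(y):=\sum_ay_aS_{\alpha,a}$ and $Q_\alpha(y):=\sum_{a\ne b}y_ay_bQ_{\alpha,ab}$. For $c\in\{\pm1\}^m$, put
\begin{equation}\label{eqM}
M_\alpha(c):=(P_\alpha+v_\alpha(c))^*(P_\alpha+v_\alpha(c))=1+S_\alpha(c)+Q_\alpha(c).
\end{equation}
These operators are positive, and their average over $c$ is $1$. Hence $\{2^{-m}M_\alpha(c)\}_c$ is a measurement on $E_\alpha$. We let operators on $E_\alpha$ act on $E:=\bigotimes_{\alpha\in\PP}E_\alpha$ in the usual way.

\begin{definition}\label{defChannel}
The channel $\Phi_s$ has input space $\C^r\otimes E$, and acts as follows.
\begin{enumerate}
\item For every $\alpha\in\PP$, it performs the above measurement on $E_\alpha$, and obtains a string $b_\alpha\in\{\pm1\}^m$.
\item It draws $\kappa\in\F_2^{2q}$ uniformly, and applies $\sigma_\kappa$ to $\C^r$.
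\item It outputs the system $\C^r$ and the strings $c_\alpha:=\varepsilon(\kappa,\alpha)\,b_\alpha$, $\alpha\in\PP$. Everything else is discarded.
\end{enumerate}
\end{definition}

Thus $\Phi_s$ has quantum output dimension $r$, with $\Omega=\{\pm1\}^{Jm}$. Its input dimension is at most $r(2s^{4J})^J$, which is polynomial in $s$.

\subsection{Statement of the main results}

\begin{thm}\label{thmMain}
Fix $q\ge1$, and let $r=2^q$. For all large $s$, the following holds with probability at least $1-Ce^{-s}$:
\begin{equation}\label{eqMainChi}
\chi(\Phi_s)=\frac{r-1}{2s}+O(s^{-3/2}),\qquad
\chi(\Phi_s\otimes\Phi_s)=\frac{r^2-1}{2s}+O(s^{-3/2}).
\end{equation}
On the same events, for every fixed $p\in(0,\infty)$ and as $s\to\infty$,
\begin{equation}\label{eqMainDelta}
\begin{split}
\Delta_p(\Phi_s)&=\frac{p(r-1)}{2s}+O(s^{-3/2}),\\
\Delta_p(\Phi_s\otimes\Phi_s)&=\frac{p(r^2-1)}{2s}+O(s^{-3/2}).
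\end{split}
\end{equation}
\end{thm}

In each case the ratio of the two quantities tends to $r+1$, whereas additivity would make it $2$. Taking $q=1$ and $p=1$ gives theorem \ref{thmIntro}. The next result shows where the constant $r+1$ comes from.

\begin{thm}\label{thmUpper}
Let $r\ge1$ be any integer. For all channels $\Phi$ and $\Psi$ with quantum output dimension $r$,
\[
h(\Phi\otimes\Psi)\le\frac{r+1}2\Big(h(\Phi)+h(\Psi)+2h(\Phi)h(\Psi)\Big).
\]
\end{thm}

\begin{rem}\rm
Consider any sequence of channels with quantum output dimension $r$ and $h(\Phi)\to0$. Theorem \ref{thmUpper} and equation (\ref{eqChiDelta}) give $\Delta_2(\Phi\otimes\Phi)\le(r+1+o(1))\Delta_2(\Phi)$. So the two theorems are both sharp in this limit when $r=2^q$. By equation (\ref{eqScalar}) below, the same bound holds for $\Delta_1$ if the output densities of $\Phi$ and $\Phi\otimes\Phi$ satisfy $\|f-1\|_3\le K\|f-1\|_2$ with a fixed $K$, as ours do. We make no optimality claim for the von Neumann entropy without such a condition.
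\end{rem}

\section{Uniform estimates for the random contractions}\label{secNorm}

Let $B,D\subset\PP$ be disjoint. We call $j:=|B|+2|D|$ the \emph{degree} of the pair $(B,D)$. Let $\mathcal I(B,D)$ be the set of multi-indices $\mathbf a$ which consist of an index $a_\beta$ for each $\beta\in B$, and of two distinct indices $a_\beta,b_\beta$ for each $\beta\in D$. Note that $|\mathcal I(B,D)|\le m^{2J}=N$. Define
\[
W_{\mathbf a}:=\prod_{\beta\in B}S_{\beta,a_\beta}\prod_{\beta\in D}Q_{\beta,a_\beta b_\beta},
\qquad
\lambda:=\max_{\alpha\in\PP}\ \max_{y\in\R^m,\,|y|=1}\|v_\alpha(y)\|^2 .
\]
For a unit vector $y$, $\|v_\alpha(y)\|^2$ is the largest eigenvalue of the contraction of $yy^*\otimes1_n$ by the random subspace. We need $\lambda$ with its exact leading constant. For the products $W_{\mathbf a}$, a logarithmic loss is harmless.

\begin{lem}\label{lemNorm}
For all large $s$, the following hold with probability at least $1-Ce^{-s}$:
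\begin{enumerate}
\item $\lambda\le s^{-1}+Cs^{-3/2}$.
\item For every pair $(B,D)$ of degree $j\ge1$, and every $y\in\C^{\mathcal I(B,D)}$,
\[
\Big\|\sum_{\mathbf a}y_{\mathbf a}W_{\mathbf a}\Big\|\le C\Big(\frac{\log s}s\Big)^{j/2}|y| .
\]
\end{enumerate}
\end{lem}

The proof uses four standard facts about Gaussian variables.
\begin{itemize}
\item[(G1)] If $F$ is an $L$-Lipschitz function of a standard Gaussian vector, then $F-\E F>Lu$ with probability at most $e^{-u^2/2}$. Consequently $(\E|F-\E F|^k)^{1/k}\le CL\sqrt k$ for $k\ge1$. See \cite{DS}.
\item[(G2)] For $M\ge N$, the least singular value of a real $M\times N$ standard Gaussian matrix is below $\sqrt M-\sqrt N-u$ with probability at most $e^{-u^2/2}$ \cite[Theorem II.13]{DS}.
\item[(G3)] If two centred Gaussian processes satisfy $\E(Z_x-Z_{x'})^2\le\E(Z'_x-Z'_{x'})^2$ for all $x,x'$, then $\E\sup Z\le\E\sup Z'$. This is the Sudakov--Fernique inequality \cite[Theorem 7.2.11]{Ver}.
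\item[(G4)] If $Z$ is a $d\times d$ matrix with centred jointly Gaussian entries, and $\|\E ZZ^*\|,\|\E Z^*Z\|\le b^2$, then $\E\|Z\|\le b\sqrt{2\log(2d)}$ \cite[Theorem 4.1.1]{Tro}.
\end{itemize}

\begin{proof}[Proof of lemma \ref{lemNorm}]
We regard the $g_{\alpha,a}$ as operators on $E$, in the same way as the $v_{\alpha,a}$. By a \emph{Gaussian family} we mean either $(g_{\alpha,a})_{a\in I}$ or $(g_{\alpha,a}^*)_{a\in I}$, for one $\alpha\in\PP$ and one $I\subset\{1,\dots,m\}$. We first prove three estimates.
\begin{enumerate}
\item[(i)] For each $\alpha$, $\|R_\alpha\|\le(\sqrt s-2)^{-1}$ outside an event of probability $e^{-N/2}$.
\item[(ii)] For each $\alpha$, $\max_{y\in\R^m,\,|y|=1}\|\sum_ay_ag_{\alpha,a}\|\le1+3s^{-1/2}$ outside an event of probability $e^{-n/2}$.
\item[(iii)] There is a number $K\le C\sqrt{\log s}$ with the following property. If $\gamma^{(1)},\dots,\gamma^{(j)}$ are independent Gaussian families, and $y$ is a deterministic real array, then
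\[
\Big(\E\Big\|\sum y_{a_1\dots a_j}\gamma^{(1)}_{a_1}\cdots\gamma^{(j)}_{a_j}\Big\|^N\Big)^{1/N}\le K^j|y| .
\]
\end{enumerate}

Consider (i). Stacking the matrices $\sqrt N g_{\alpha,a}$ gives a standard Gaussian matrix of size $sN\times N$. Apply (G2) with $u=\sqrt N$.

Consider (ii). For unit vectors $y\in\R^m$, $\zeta\in\R^n$ and $\xi\in\R^N$, put
\[
Z:=\sqrt N\sum_ay_a\langle\zeta,g_{\alpha,a}\xi\rangle,\qquad
Z':=\langle G_1,y\rangle+\langle G_2,\zeta\rangle+\langle G_3,\xi\rangle,
\]
where $G_1,G_2,G_3$ are independent standard Gaussian vectors. Take two triples $(y,\zeta,\xi)$, and let $x_1,x_2,x_3\in[-1,1]$ be the inner products of their components. The increments of $Z$ and $Z'$ have variances $2(1-x_1x_2x_3)$ and $2\sum_i(1-x_i)$, and
\[
1-x_1x_2x_3=(1-x_1)+x_1(1-x_2)+x_1x_2(1-x_3)\le\sum_i(1-x_i).
\]
By (G3), the maximum in (ii) has expectation at most $1+\sqrt{n/N}+\sqrt{m/N}\le1+2s^{-1/2}$. It is an $N^{-1/2}$-Lipschitz function of the underlying standard Gaussian variables. Now (G1), with $u=\sqrt n$, gives (ii).

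Consider (iii). Let $\gamma$ be a Gaussian family, and let $A_a$ be deterministic real operators on $E$. Put $Z:=\sum_a\gamma_aA_a$ and $b^2:=\sum_a\|A_a\|^2$. We have $\E\gamma_a\gamma_a^*\le1$ and $\E\gamma_a^*\gamma_a\le1$, so independence gives $\E ZZ^*\le b^2$ and $\E Z^*Z\le b^2$. Since $\dim E\le(2N)^J$, (G4) gives $\E\|Z\|\le Cb\sqrt{\log s}$. By the Cauchy--Schwarz inequality, $\|Z\|$ is a $bN^{-1/2}$-Lipschitz function of the underlying standard Gaussian variables. Thus (G1) gives
\[
(\E\|Z\|^N)^{1/N}\le Kb,\qquad K:=C\sqrt{\log s}.
\]
Now let the $A_a$ be random and independent of $\gamma$. Conditioning on them, and using the triangle inequality in $L^{N/2}$, we obtain
\[
(\E\|Z\|^N)^{2/N}\le K^2\sum_a(\E\|A_a\|^N)^{2/N}.
\]
Induction on $j$ gives (iii).

We can now prove (1). On the events of (i) and (ii),
\[
\lambda\le(1+3s^{-1/2})^2(\sqrt s-2)^{-2}\le s^{-1}+Cs^{-3/2}.
\]

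It remains to prove (2). There are boundedly many pairs $(B,D)$, so we fix one. At the cost of a constant, we may assume that $y$ is real, and we may replace each $S_{\beta,a}$ by $v_{\beta,a}$ or by $v_{\beta,a}^*$, the choice depending only on $\beta$. The factor of $W_{\mathbf a}$ acting on $E_\beta$ is then one of
\[
g_{\beta,a}R_\beta,\qquad R_\beta g_{\beta,a}^*,\qquad R_\beta g_{\beta,a}^*g_{\beta,b}R_\beta .
\]
The $j$ factors $R_\beta$ can be moved outside the sum over $\mathbf a$. By (i), they contribute at most $(\sqrt s-2)^{-j}$. Let $T(y)$ be the sum which remains. We must show that $\|T(y)\|\le CK^j|y|$ for all $y$.

Fix $y$. For each $\beta\in D$, choose an independent uniformly random subset $I_\beta\subset\{1,\dots,m\}$. Let $y^I$ be the restriction of $y$ to those $\mathbf a$ with $a_\beta\in I_\beta$ and $b_\beta\notin I_\beta$ for all $\beta\in D$. Since $a_\beta\ne b_\beta$, we have $T(y)=4^{|D|}\,\E_IT(y^I)$. For fixed $I$, the sum $T(y^I)$ involves $j$ independent Gaussian families. Hence (iii) gives
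\[
(\E\|T(y)\|^N)^{1/N}\le4^{|D|}K^j|y| .
\]
For a unit vector $y$, Markov's inequality shows that $\|T(y)\|>15\cdot4^{|D|}K^j$ with probability at most $15^{-N}$. The unit sphere of $\R^{\mathcal I(B,D)}$ has a $\frac12$-net with at most $5^N$ points, and the norm of the linear map $T$ is at most twice its maximum on this net. The required bound therefore holds outside an event of probability $3^{-N}$.

The probabilities of all the excluded events sum to at most $Ce^{-n/2}\le Ce^{-s}$.
\end{proof}

\section{The asymptotic behaviour of the outputs}\label{secOut}

From now on we assume that the conclusions of lemma \ref{lemNorm} hold, and we write $\Phi=\Phi_s$, except in section \ref{secUpper}. We expand functions on $\Omega$ as multilinear polynomials in the signs $c_{\alpha,a}$. The products of a Pauli matrix with a multilinear monomial form an orthonormal basis for $\|\cdot\|_2$.

\subsection{One use of the channel}

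Let $\rho$ be an input state, and write $\varphi(x):=\Tr(\rho x)$. By definition \ref{defChannel}, its output density is
\begin{equation}\label{eqDensity}
f(c)=\sum_{\alpha\in\F_2^{2q}}\varphi\big(\sigma_\alpha\otimes F_\alpha(c)\big)\,\sigma_\alpha,
\end{equation}
where
\[
F_\alpha(c):=\E_\kappa\Big[\varepsilon(\kappa,\alpha)\prod_{\beta\in\PP}M_\beta\big(\varepsilon(\kappa,\beta)c_\beta\big)\Big].
\]
In equation (\ref{eqM}), $S_\beta$ is odd and $Q_\beta$ is even. Also, $\E_\kappa\varepsilon(\kappa,\alpha)=0$ unless $\alpha=0$. Writing $\Sigma B:=\sum_{\beta\in B}\beta$, we therefore have
\begin{equation}\label{eqF}
F_\alpha(c)=\sum_{\substack{B\cap D=\emptyset\\ \Sigma B=\alpha}}\ \prod_{\beta\in B}S_\beta(c_\beta)\prod_{\beta\in D}Q_\beta(c_\beta).
\end{equation}
A pair $(B,D)$ of degree $j$ contributes a homogeneous multilinear polynomial of degree $j$. The only pair of degree $0$ is $(\emptyset,\emptyset)$, and the pairs of degree $1$ are $(\{\alpha\},\emptyset)$. Thus
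\begin{equation}\label{eqf1}
f=1+f_1+f_{\ge2},\qquad
f_1(c)=\sum_{\alpha\in\PP}\sum_{a=1}^m\varphi(\sigma_\alpha\otimes S_{\alpha,a})\,c_{\alpha,a}\,\sigma_\alpha,
\end{equation}
where $f_{\ge2}$ collects the degrees from $2$ to $2J$.

\begin{lem}\label{lemOne}
The following hold:
\begin{enumerate}
\item For every input, $\|f_{\ge2}\|_2^2\le Cs^{-2}(\log s)^2$.
\item For every input, $\|f_1\|_2^2\le(r-1)\lambda$.
\item For some input, $\|f_1\|_2^2\ge(r-1)/s$.
\end{enumerate}
In particular, $h(\Phi)=(r-1)/s+O(s^{-3/2})$.
\end{lem}

\begin{proof}
Consider (1). Fix a pair $(B,D)$ of degree $j\ge2$, and put $\alpha=\Sigma B$. Its contribution to $f$ is $\sigma_\alpha$ times a sum of monomials with coefficients $\varphi(\sigma_\alpha\otimes W_{\mathbf a})$. Each monomial occurs at most $2^{|D|}$ times. By duality and part (2) of lemma \ref{lemNorm},
\[
\sum_{\mathbf a}|\varphi(\sigma_\alpha\otimes W_{\mathbf a})|^2
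\le\max_{|y|=1}\Big\|\sum_{\mathbf a}y_{\mathbf a}W_{\mathbf a}\Big\|^2
\le C\Big(\frac{\log s}s\Big)^j .
\]
Summing over the boundedly many pairs gives (1).

Consider (2). The coefficients in equation (\ref{eqf1}) are real. Hence
\[
\|f_1\|_2\le\max\Big\{\Big\|\sum_{\alpha\in\PP}\sigma_\alpha\otimes S_\alpha(y_\alpha)\Big\|:\ y_\alpha\in\R^m,\ \sum_\alpha|y_\alpha|^2=1\Big\}.
\]
The selfadjoint operators $S_\alpha(y_\alpha)$ act on different tensor factors, so they commute. Each is off-diagonal with block $v_\alpha(y_\alpha)$, so its norm is at most $\sqrt\lambda\,|y_\alpha|$. In a joint eigenbasis, the operator above is therefore a direct sum of matrices
\[
A=\sum_{\alpha\in\PP}x_\alpha\sigma_\alpha,\qquad x\in\R^\PP,\quad|x|^2\le\lambda .
\]
Let $\mu$ be an eigenvalue of such an $A$. The other $r-1$ eigenvalues sum to $-\mu$, and so $r|x|^2=\Tr A^2\ge\mu^2+\mu^2/(r-1)$. Thus $\mu^2\le(r-1)|x|^2$, which gives (2).

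Consider (3). For each $\alpha$ we have $\sum_a\Tr v_{\alpha,a}^*v_{\alpha,a}=N$, and each $v_{\alpha,a}$ has rank at most $n$. So there is an index $a$ with $\|S_{\alpha,a}\|^2\ge N/(mn)=1/s$. Prepare $E_\alpha$ in an eigenvector of this $S_{\alpha,a}$ whose eigenvalue has maximal modulus. Prepare $\C^r$ in a standard basis vector. This is an eigenvector of the $r-1$ diagonal matrices $\sigma_\alpha$, $\alpha\in\PP$, and each of them contributes at least $1/s$ to $\|f_1\|_2^2$. This gives (3).

The final assertion follows from the orthogonality of $f_1$ and $f_{\ge2}$, and from part (1) of lemma \ref{lemNorm}.
\end{proof}

\subsection{Two uses of the channel}

For a state $\varphi$ on two copies of the input, the output density of $\Phi\otimes\Phi$ is
\begin{equation}\label{eqDensity2}
f(c,c')=\sum_{\alpha,\alpha'}\varphi\Big(\big(\sigma_\alpha\otimes F_\alpha(c)\big)\otimes\big(\sigma_{\alpha'}\otimes F_{\alpha'}(c')\big)\Big)\,\sigma_\alpha\otimes\sigma_{\alpha'} .
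\end{equation}
It has degree at most $4J$. Let $\omega_d:=d^{-1/2}\sum_{i=1}^de_i\otimes e_i$. Define the unit vectors
\[
\psi_\alpha:=\tfrac1{\sqrt2}(\omega_n+\omega_N)\in E_\alpha\otimes E_\alpha,
\qquad
\psi:=\omega_r\otimes\bigotimes_{\alpha\in\PP}\psi_\alpha .
\]
Here $\omega_n$ lies in the tensor square of the first summand of $E_\alpha$, and $\omega_N$ in that of the second.

\begin{lem}\label{lemTwo}
Let $z_{\alpha,a}$ be the coefficient of $c_{\alpha,a}c'_{\alpha,a}\,\sigma_\alpha\otimes\sigma_\alpha$ in the output density of $\psi$. Then $\sum_az_{\alpha,a}^2\ge1/s$ for every $\alpha\in\PP$.
\end{lem}

\begin{proof}
By equations (\ref{eqF}) and (\ref{eqDensity2}),
\[
z_{\alpha,a}=\langle\omega_r,(\sigma_\alpha\otimes\sigma_\alpha)\omega_r\rangle\,\langle\psi_\alpha,(S_{\alpha,a}\otimes S_{\alpha,a})\psi_\alpha\rangle .
\]
The first factor is $\frac1r\Tr(\sigma_\alpha\sigma_\alpha^T)=\pm1$. Since $v_{\alpha,a}$ is real, the second is
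\[
\langle\omega_n,(v_{\alpha,a}\otimes v_{\alpha,a})\omega_N\rangle=\frac{\Tr v_{\alpha,a}^*v_{\alpha,a}}{\sqrt{nN}} .
\]
Hence $\sum_a|z_{\alpha,a}|=\sqrt{N/n}=\sqrt s$. The Cauchy--Schwarz inequality gives $\sum_az_{\alpha,a}^2\ge s/m=1/s$.
\end{proof}

\subsection{Proof of theorem \ref{thmUpper}}\label{secUpper}

In this section $\Phi$ and $\Psi$ are arbitrary channels with quantum output dimension $r$. Decompose an output density of $\Phi\otimes\Psi$ orthogonally as
\[
f=1+u_1\otimes1+1\otimes u_2+w,
\]
where $\tau(u_1)=\tau(u_2)=0$ and both partial traces of $w$ vanish. Then $1+u_1$ is an output density of $\Phi$, so $\|u_1\|_2^2\le h(\Phi)$.

Let $c$ be a uniformly random value of the classical register of $\Phi$, and let $e$ be an independent uniformly random unit vector of $\C^r$. Define a state on the output algebra of $\Phi$ by $\ell(x):=\langle e,x(c)e\rangle$. Then $\E\ell=\tau$, and the fourth moments of $e$ give
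\[
\E|\ell(x)|^2=\E_c\,\frac{|\Tr x(c)|^2+\Tr x(c)^*x(c)}{r(r+1)} .
\]
Consequently,
\begin{equation}\label{eqSphere}
\frac{\|x\|_2^2}{r+1}\le\E|\ell(x)|^2\le\|x\|_2^2 .
\end{equation}

The map $\ell\circ\Phi$ is a positive functional on the first input. Applying it to the joint input leaves a nonnegative multiple of a state on the second input. So $(\ell\otimes\id)(f)$ is a nonnegative multiple of an output density of $\Psi$. Taking the trace shows that the multiple is $1+\ell(u_1)$. Hence
\[
\|u_2+(\ell\otimes\id)(w)\|_2^2\le(1+\ell(u_1))^2\,h(\Psi).
\]
Now take expectations. The cross terms on both sides vanish, since $\E\ell=\tau$. Apply equation (\ref{eqSphere}) to $u_1$, and to the coefficients of $w$ in an orthonormal basis of the second output algebra. This gives
\[
\|u_2\|_2^2+\frac{\|w\|_2^2}{r+1}\le(1+h(\Phi))\,h(\Psi).
\]
Add the same inequality with the two channels exchanged, and multiply by $(r+1)/2\ge1$. The left hand side is then at least $\|u_1\|_2^2+\|u_2\|_2^2+\|w\|_2^2=\|f-1\|_2^2$, and the theorem follows. \qed

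\subsection{Proof of theorem \ref{thmMain}}

Our output densities need not be close to $1$ in operator norm. It is their bounded degree which justifies a second order expansion of the entropy.

\begin{lem}\label{lemEntropy}
Fix integers $d$ and $k$, and $p\in(0,\infty)$. Let $f$ be a density on a cube $\{\pm1\}^L$, with values in $M_d$ and of degree at most $k$. Suppose that $\delta:=\|f-1\|_2$ is sufficiently small. Then:
\begin{enumerate}
\item $\Delta_p(f)=\frac p2\delta^2+O(\delta^3)$.
\item Let $\check f$ be obtained from $f$ by changing the signs of a fixed set of variables, and let $f_{\rm odd}:=\frac12(f-\check f)$. The equiprobable ensemble of the two states with densities $f$ and $\check f$ has Holevo quantity $\frac12\|f_{\rm odd}\|_2^2+O(\delta^3)$.
\end{enumerate}
Here the constants and the smallness condition depend only on $d,k,p$, and not on $L$.
\end{lem}

\begin{proof}
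Consider (1). Bonami's inequality \cite[Theorem 9.21]{ODo} states that a real polynomial $P$ of degree at most $k$ on the cube satisfies $\|P\|_\nu\le(\nu-1)^{k/2}\|P\|_2$ for all $\nu\ge2$. Apply it to the real and imaginary parts of the entries of $f-1$. This gives $\|f-1\|_\nu=O(\delta)$ for every fixed $\nu$. For all $x\ge0$, we have
\begin{equation}\label{eqScalar}
\big|x\log x-(x-1)-\tfrac12(x-1)^2\big|\le C|x-1|^3
\end{equation}
and
\[
\big|x^p-1-p(x-1)-\tfrac{p(p-1)}2(x-1)^2\big|\le C\big(|x-1|^3+|x-1|^{\max(p,3)}\big).
\]
Apply these to the eigenvalues of $f$, and recall that $\tau(f)=1$. We get $\tau(f\log f)=\frac12\delta^2+O(\delta^3)$ and $\tau(f^p)=1+\frac{p(p-1)}2\delta^2+O(\delta^3)$. This gives (1).

Consider (2). Let $\bar f:=\frac12(f+\check f)$. The Holevo quantity equals $\Delta_1(f)-\Delta_1(\bar f)$. The density $\bar f$ has degree at most $k$, and $\delta^2=\|\bar f-1\|_2^2+\|f_{\rm odd}\|_2^2$. Applying (1) to $f$ and to $\bar f$ gives (2).
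\end{proof}

\begin{proof}[Proof of theorem \ref{thmMain}]
Lemma \ref{lemOne} gives $h(\Phi)=(r-1)/s+O(s^{-3/2})$. Lemma \ref{lemTwo} and theorem \ref{thmUpper} then give
\begin{equation}\label{eqh2}
\frac{r^2-1}s\le h(\Phi\otimes\Phi)\le(r+1)h(\Phi)(1+h(\Phi))=\frac{r^2-1}s+O(s^{-3/2}).
\end{equation}
So every output density of $\Phi$ or of $\Phi\otimes\Phi$ has $\|f-1\|_2=O(s^{-1/2})$, and its degree is at most $4J$. Part (1) of lemma \ref{lemEntropy} gives equation (\ref{eqMainDelta}). Equation (\ref{eqChiDelta}) then gives the upper bounds in equation (\ref{eqMainChi}).

For the lower bounds, let $U:=\prod_{\alpha\in\PP}(2P_\alpha-1)$. This selfadjoint unitary satisfies $UM_\alpha(c)U=M_\alpha(-c)$ for all $\alpha$ and $c$. Conjugating the input of one copy of $\Phi$ by $U$ therefore replaces $c$ by $-c$ in the output density.

For one use, take the input of part (3) of lemma \ref{lemOne} and its conjugate by $U$. Then $\|f_{\rm odd}\|_2^2\ge\|f_1\|_2^2\ge(r-1)/s$. For two uses, take $\psi$ and the vector obtained from it by applying $U$ to the first input. The monomials in lemma \ref{lemTwo} are odd in $c$, so $\|f_{\rm odd}\|_2^2\ge(r^2-1)/s$. In both cases, part (2) of lemma \ref{lemEntropy} gives the required lower bound.
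\end{proof}

\section{An application to nearly classical outputs}\label{secApp}

If the output qubit of a channel is completely dephased, then the whole output is classical, and Shor's theorem \cite{Sho02} makes the channel additive with every partner. We finish by showing that any positive amount of remaining coherence is enough to destroy this property. For $\eta\in[0,1]$, let $\mathcal D_\eta$ be the qubit channel which multiplies the off-diagonal entries by $\eta$.

\begin{thm}\label{thmApp}
Let $\eta\in(0,1]$. There is a channel $\Theta$ with quantum output dimension two, which ends by applying $\mathcal D_\eta$ to its output qubit, and there is a channel $\Psi$, such that
\[
\chi(\Theta\otimes\Psi)>\chi(\Theta)+\chi(\Psi),\qquad
H_{\min}(\Theta\otimes\Psi)<H_{\min}(\Theta)+H_{\min}(\Psi).
\]
\end{thm}

\begin{proof}
Choose $q$ so large that
\begin{equation}\label{eqq}
1+\eta^2>1+\frac{1+\eta^2}{2q}.
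\end{equation}
Let $\mathcal A\subset\PP$ label $2q$ pairwise anticommuting Pauli matrices, for example the Jordan--Wigner matrices. Both channels are obtained by processing the output of $\Phi=\Phi_s$.

The channel $\Psi$ discards the strings $c_\alpha$ with $\alpha\notin\mathcal A$. Next, take distinct $\alpha,\beta\in\mathcal A$. The matrices $\sigma_\alpha$ and $\sigma_\beta$ generate a copy of $M_2$, which is a qubit subsystem of $\C^r$. The channel $\Theta_{\alpha\beta}$ keeps only this qubit and the two strings $c_\alpha,c_\beta$, and then applies $\mathcal D_\eta$ in the eigenbasis of $\sigma_\alpha$. Finally, $\Theta$ draws the ordered pair $(\alpha,\beta)$ uniformly, applies $\Theta_{\alpha\beta}$, and adds the pair to the classical register.

These operations only delete coefficients of the output density, or multiply them by $\pm1$ or $\pm\eta$. Thus the output densities of $\Psi$, $\Theta_{\alpha\beta}$ and $\Theta_{\alpha\beta}\otimes\Psi$ have bounded degree, and lie within $O(s^{-1/2})$ of $1$ in $\|\cdot\|_2$. So lemma \ref{lemEntropy} applies to them. Moreover, the pair $(\alpha,\beta)$ is uniform and independent of the input. For fixed inputs, $\Delta_1$ and the Holevo quantity are therefore averages over the pair.

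Fix an input $\varphi$ for one use, and put $\ell_\alpha:=\sum_a\varphi(\sigma_\alpha\otimes S_{\alpha,a})^2$. Anticommutation gives $\|\sum_{\alpha\in\mathcal A}x_\alpha\sigma_\alpha\|=|x|$ for real $x$. The proof of part (2) of lemma \ref{lemOne} then shows that $\sum_{\alpha\in\mathcal A}\ell_\alpha\le\lambda$. By equation (\ref{eqf1}), the part of degree one of the output density has squared norm $\sum_{\alpha\in\mathcal A}\ell_\alpha$ for $\Psi$, and $\ell_\alpha+\eta^2\ell_\beta$ for $\Theta_{\alpha\beta}$. The higher degrees are controlled by part (1) of lemma \ref{lemOne}. Hence
\[
\Delta_1(\Psi)\le\frac1{2s}+O(s^{-3/2}),\qquad
\Delta_1(\Theta)\le\frac{1+\eta^2}{2q}\cdot\frac1{2s}+O(s^{-3/2}).
\]

Now feed $\psi$ to $\Theta_{\alpha\beta}\otimes\Psi$. The coefficients $z_{\alpha,a}$ and $\eta z_{\beta,a}$ survive, up to sign, and their monomials are odd in the signs of the first channel. By lemma \ref{lemTwo}, $\|f_{\rm odd}\|_2^2\ge(1+\eta^2)/s$. The two-state ensemble used in the proof of theorem \ref{thmMain} thus gives
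\[
\chi(\Theta\otimes\Psi)\ge\frac{1+\eta^2}{2s}-O(s^{-3/2}).
\]
For large $s$, equations (\ref{eqChiDelta}) and (\ref{eqq}) now give
\[
\Delta_1(\Theta\otimes\Psi)\ge\chi(\Theta\otimes\Psi)>\Delta_1(\Theta)+\Delta_1(\Psi)\ge\chi(\Theta)+\chi(\Psi),
\]
which contains both assertions.
\end{proof}

\end{document}
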